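# The weighted Cai–Galloway splitting theorem without Busemann functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cai–Galloway splitting theorem and of its extension by Case and Wu to smooth metric measure spaces, for every dimensional parameter $m\in[0,\infty]$. We solve a linear Dirichlet problem inside each of the given hypersurfaces. The mean curvature hypothesis bounds the normalized logarithmic gradient of the solution above by $1+o(1)$. A second end forces this gradient to reach $1$ on a fixed compact set. The classical strong maximum principle then gives the splitting. We also correct the published description of the measure for $0<m<\infty$.

## 1. Introduction

Let $(M^n,g)$ be a complete connected Riemannian manifold without boundary. Let $\phi\in C^\infty(M)$ and $m\in[0,\infty]$, with $m+n>1$. Put
$$
L=\Delta-\langle\nabla\phi,\nabla\,\cdot\,\rangle,\qquad 
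\operatorname{Ric}_\phi^m=\operatorname{Ric}+\nabla^2\phi-\tfrac1m\,d\phi\otimes d\phi .
$$
As usual, $\phi=0$ if $m=0$, and terms containing $1/m$ are omitted if $m\in\{0,\infty\}$. We call $f$ *subharmonic* if $Lf\ge0$.

A *region* is an open set $\Omega\subset M$, possibly unbounded, whose closure is a smooth manifold with nonempty compact boundary $\Sigma=\partial\Omega$. With $\nu$ the outward unit normal, the weighted mean curvature of $\Sigma$ is $H_\phi=\operatorname{div}_\Sigma\nu-\langle\nabla\phi,\nu\rangle$. Finally, set
$$
a=\frac1{m+n-1},\qquad b=1-(n-1)a=\frac m{m+n-1},
$$
so that $a=0$ and $b=1$ when $m=\infty$.

**Theorem.** *Assume $\operatorname{Ric}_\phi^m\ge-ag$. If $m=\infty$, assume also $|\nabla\phi|\le1$. Let $\Omega_k$ be regions containing a point $o$, with boundaries $\Sigma_k$. Put $d_k=d(o,\Sigma_k)$ and $h_k=\min\{1,\min_{\Sigma_k}H_\phi\}$, and suppose that*
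$$
d_k\to\infty,\qquad (1-h_k)\,e^{2ad_k}\to0. \tag{1}
$$
*Then either $M$ has one end, or*
$$
M=\mathbb R\times Y,\qquad g=dt^2+e^{2at}g_Y,\qquad \phi=-bt+\psi, \tag{2}
$$
*where $Y$ is compact, $\psi\in C^\infty(Y)$ and $\operatorname{Ric}_\psi^m(g_Y)\ge0$. If $m\in\{0,\infty\}$ or $n\le2$, one can take $\psi=0$, and then $\operatorname{Ric}(g_Y)\ge0$.*

The case $m=0$ is due to Cai and Galloway [CG, Theorem 3]. It extends results of Kasue [K] and Croke–Kleiner [CK] on a single hypersurface. The general case is the main theorem of Case and Wu [CW, Theorem 1.5]. Our $\Omega_k$ is the inside of their separating hypersurface $\Sigma_k$, and completeness is implicit in their statement.

The statement in [CW] has $\psi=0$ and $\operatorname{Ric}(g_Y)\ge0$ in all cases. This is false when $0<m<\infty$ and $n\ge3$. Section 5 shows that every space (2) then satisfies the hypotheses, so the conclusion above is the strongest possible.

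### Earlier proofs

The simplest proof I know of in the literature is that of [CG], adapted to weights in [CW]. Before it reaches the equality case of Bochner's formula, it takes five steps.

1. Construct a line and two Busemann functions, and show that their sum attains a maximum.
2. Bend each $\Sigma_k$ to remove focal points and obtain support functions for $d(\cdot,\Sigma_k)$.
3. Apply sharp Riccati comparison to both Busemann functions, with a separate computation for $m=\infty$.
4. Apply a strong maximum principle for inequalities in the "generalized support sense". Both papers omit its proof.
5. Show that the resulting generalized solution is smooth and has unit gradient.

A second route, also noted in [CW], shows that the bottom of the spectrum is maximal. It then invokes the stronger rigidity theorems of Li–Wang [LW], Munteanu–Wang [MW] and Su–Zhang [SZ].

Hijazi, Montiel and Raulot [HMR] simplified the proof of the application to asymptotically hyperbolic manifolds. Recent warped splitting theorems under spectral Ricci bounds use weighted Busemann functions [SWZ] or $\mu$-bubbles [MP].

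### What is new

The proof below replaces steps 1–5 by a two-sided gradient estimate for a smooth function. After normalization, we solve $Lw=(m+n)w$ in a region, with $w=1$ on the boundary, and study
$$P=|\nabla w|^2-w^2 .$$
The main new observation is that *$P$ cannot be negative on the whole boundary of an end*. Otherwise the maximum principle would give $\delta w\le -P\le w^2$ on that end for some $\delta>0$, although $w\to0$ at infinity. This observation does the work of the line and the second Busemann function.

Several ingredients are borrowed. The subharmonicity of $P$ is due to Lee [L] in the unweighted case. Estimating such a function at the boundary by the mean curvature is Payne's method [P]. The decay of $w$ comes from Bernstein's method with a distance cutoff, as in [CY]. The choice of auxiliary dimension when $m=\infty$ follows [CW], and the final integration of the Hessian equation is the usual one.

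## 2. Standard tools

**Elliptic theory.** We use the classical theory of linear equations with smooth coefficients [GT]: the weak and strong maximum principles for $C^2$ functions, solvability of the Dirichlet problem on smooth compact domains, and the $C^{1,\alpha}$ and Schauder estimates.

**Bochner's formula.** For smooth $w$,
$$
\tfrac12L|\nabla w|^2=|\nabla^2w|^2+\tfrac1m\langle\nabla\phi,\nabla w\rangle^2+\langle\nabla w,\nabla Lw\rangle+\operatorname{Ric}_\phi^m(\nabla w,\nabla w).
$$

**Calabi's cutoff.** Suppose $N=m+n<\infty$ and $\operatorname{Ric}_\phi^m\ge-(N-1)g$. The distance $\rho$ from a point satisfies $L\rho\le(N-1)(1+1/\rho)$ wherever it is smooth [Q, WW]. Hence, for $r=d(x,\cdot)$ and any $y\in M$, there is a smooth function $s\ge r^2$ near $y$ such that
$$
s=r^2,\qquad|\nabla s|=2r,\qquad Ls\le4N(1+r)\qquad\text{at }y. \tag{3}
$$
Indeed, take $s=r^2$ if $y=x$. Otherwise take $s=(d(x,z)+d(z,\cdot))^2$, where $z$ is the midpoint of a minimizing geodesic from $x$ to $y$ [C].

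This is the only comparison geometry we use, and the value of the constant $4N$ is irrelevant.

## 3. A two-sided gradient estimate

**Proposition.** *Let $N=m+n<\infty$, $\kappa>0$ and $\varepsilon\ge0$. Suppose $\operatorname{Ric}_\phi^m\ge-(N-1)\kappa^2g$. Let $\Omega$ be a region whose boundary $\Sigma$ satisfies $H_\phi\ge(N-1)\kappa/\sqrt{1+\varepsilon^2}$. Then there is $t\in C^\infty(\Omega)$ with the following properties.*

**(a)** *We have $Lt=(N-1)\kappa+\kappa(1-|\nabla t|^2)$ and*
$$
\tfrac12L\big[e^{2\kappa t}(|\nabla t|^2-1)\big]\ \ge\ e^{2\kappa t}\,\big|\nabla^2t-\kappa(g-dt^2)\big|^2 .
$$

**(b)** *Wherever $\varepsilon e^{\kappa d(\cdot,\Sigma)}<1$, we have $|\nabla t|\le\big(1-\varepsilon e^{\kappa d(\cdot,\Sigma)}\big)^{-1}$.*

**(c)** *If $E$ is an unbounded open set with compact boundary and $\overline E\subset\Omega$, then $\max_{\partial E}|\nabla t|\ge1$.*

*Proof.* Replacing $(g,t)$ by $(\kappa^2g,\kappa t)$, we may assume $\kappa=1$. There is $w\in C^\infty(\overline\Omega)$ with
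$$
Lw=Nw,\qquad w|_\Sigma=1,\qquad 0<w\le1 .
$$
To construct it, exhaust $\overline\Omega$ by smooth compact domains containing a collar of $\Sigma$, and solve the equation on each with boundary value $1$. The solutions lie in $[0,1]$, so by Schauder estimates a subsequence converges smoothly on compact subsets of $\overline\Omega$. The limit is positive by the strong maximum principle. Put
$$
t=\log w,\qquad P=|\nabla w|^2-w^2,\qquad Q=|\nabla w|^2+w^2 .
$$

*Proof of (a).* Let $q=\langle\nabla\phi,\nabla w\rangle=\Delta w-Nw$. Bochner's formula and the equation give
$$
\tfrac12L|\nabla w|^2\ge|\nabla^2w|^2+\tfrac1mq^2+|\nabla w|^2,\qquad 
\tfrac12L(w^2)=|\nabla w|^2+Nw^2. \tag{4}
$$
Subtracting,
$$
\tfrac12LP\ \ge\ |\nabla^2w|^2+\tfrac1mq^2-Nw^2\ =\ |\nabla^2w-wg|^2+\tfrac1m(q+mw)^2 .
$$
In particular $P$ is subharmonic. Substituting $w=e^t$ here and in $Lw=Nw$ gives (a).

*Decay: $w$ and $P$ tend to $0$ at infinity.* It suffices to show that $Q(x)\le A:=20N/R$ whenever $R=d(x,\Sigma)\ge1$. By (4) and Cauchy–Schwarz,
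$$
L(w^2)\ge2Q,\qquad LQ\ge2\big(|\nabla^2w|^2+|\nabla w|^2\big)\ge\frac{|\nabla Q|^2}{2Q}.
$$
Let $r=d(x,\cdot)$ and $\chi=1-r^2/R^2$. Suppose that $F=\chi^2Q+Aw^2$ attains its maximum over the closed ball $\{r\le R\}$ at a point $y$ with $r(y)<R$. Replacing $r^2$ near $y$ by the function $s$ of (3) keeps $y$ a local maximum. At $y$ we then have $|\nabla\chi|^2\le4/R$ and $L\chi\ge-8N/R$, so
$$
\begin{aligned}
0\ge LF&\ge\chi^2\frac{|\nabla Q|^2}{2Q}-4\chi|\nabla\chi||\nabla Q|+2\big(|\nabla\chi|^2+\chi L\chi+A\big)Q\\
&\ge2\big(A-3|\nabla\chi|^2+\chi L\chi\big)Q>0 .
\end{aligned}
$$
This is impossible. So the maximum occurs where $\chi=0$, and $Q(x)\le F(x)\le A$.

*Proof of (b).* We claim that $P\le\varepsilon^2$. If not, then since $P$ is subharmonic and decays, it attains a maximum greater than $\varepsilon^2$ at some $p\in\Sigma$. On $\Sigma$ we have $\nabla w=w_\nu\nu$ with $w_\nu\ge0$, and
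$$N=Lw=\nabla^2w(\nu,\nu)+H_\phi w_\nu .$$
At $p$ we have $w_\nu>\sqrt{1+\varepsilon^2}$, and therefore
$$
0\le\tfrac12\partial_\nu P=w_\nu\big(\nabla^2w(\nu,\nu)-1\big)=w_\nu\big(N-1-H_\phi w_\nu\big)<0 .
$$
This contradiction proves the claim.

It follows that $|\nabla w|\le w+\varepsilon$. Integrating along a shortest geodesic to $\Sigma$ gives $w+\varepsilon\ge e^{-d(\cdot,\Sigma)}$. Now (b) follows from
$$|\nabla t|\le\frac{w+\varepsilon}{w}=\Big(1-\frac{\varepsilon}{w+\varepsilon}\Big)^{-1}.$$

*Proof of (c).* Suppose instead that $P<0$ on $\partial E$. By compactness there is $\delta>0$ with $P+\delta w\le0$ on $\partial E$. The function $P+\delta w$ is subharmonic and decays, so it is nonpositive on $E$. Thus $\delta w\le-P\le w^2$, so $w\ge\delta$ on the unbounded set $E$. This contradicts the decay of $w$. ∎

## 4. Proof of the Theorem

Since $d_k\to\infty$, the manifold $M$ is noncompact. Suppose it has more than one end. Then there is a compact set $K$ such that $M\setminus K$ is a disjoint union of two unbounded open sets $E$ and $E'$.

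For large $k$ we have $K\subset B(o,d_k)\subset\Omega_k$. After passing to a subsequence and relabelling, we may assume that $E'$ contains a point of $\Sigma_k$ nearest to $o$ for every $k$. Replace $\Omega_k$ by $\Omega_k\cup E$. This only discards the components of $\Sigma_k$ lying in $E$, so it preserves $d_k$ and the bound $H_\phi\ge h_k$. Now $\overline E\subset\Omega_k$. By (1), $h_k\to1$, so we may also assume $h_k>0$.

**Parameters.** If $m<\infty$, let $m_k=m$ and $\kappa_k=a$. If $m=\infty$, let $m_k=d_k$ and $\kappa_k=1/d_k$. Put $c_k=(m_k+n-1)\kappa_k$. In both cases
$$
\kappa_k\to a,\qquad 1\le c_k\to1,\qquad \operatorname{Ric}_\phi^{m_k}\ge-\kappa_kg\ge-(m_k+n-1)\kappa_k^2\,g ,
$$
where for $m=\infty$ we used $d\phi\otimes d\phi\le g$. Define $\varepsilon_k\ge0$ by $h_k=c_k/\sqrt{1+\varepsilon_k^2}$. Then
$$
\varepsilon_ke^{\kappa_kd_k}\to0. \tag{5}
$$
For $m<\infty$ this is (1), because $\varepsilon_k^2=(1-h_k^2)/h_k^2$. For $m=\infty$ it holds because $\varepsilon_k\to0$ and $\kappa_kd_k=1$.

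**The limit.** Let $t_k$ be the function given by the Proposition for $(\Omega_k,m_k,\kappa_k,\varepsilon_k)$. Properties (a)–(c) are unchanged by adding a constant, so we may assume $t_k(o)=0$.

Since $d(x,\Sigma_k)\le d_k+d(o,x)$, property (b) and (5) give $|\nabla t_k|\le1+o(1)$ uniformly on each fixed ball. Thus $t_k$ is locally uniformly bounded, and by (a) so is $Lt_k$. Interior $C^{1,\alpha}$ estimates, followed by Schauder estimates, give a subsequence converging smoothly on compact sets to some $t\in C^\infty(M)$. The limit satisfies
$$
|\nabla t|\le1,\qquad\max_{\partial E}|\nabla t|=1,\qquad Lt=1+a(1-|\nabla t|^2),
$$
$$
\tfrac12L\big[e^{2at}(|\nabla t|^2-1)\big]\ge e^{2at}\big|\nabla^2t-a(g-dt^2)\big|^2 .
$$
The function in brackets is subharmonic, nonpositive, and zero somewhere. By the strong maximum principle it vanishes identically. Hence
$$
|\nabla t|=1,\qquad\nabla^2t=a(g-dt^2),\qquad Lt=1. \tag{6}
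$$

**The splitting.** The unit vector field $\nabla t$ is complete. Its flow identifies $M$ with $\mathbb R\times Y$, where $Y=t^{-1}(0)$, and gives $g=dt^2+g_t$. By (6),
$$
\partial_tg_t=2ag_t,\qquad\partial_t\phi=\Delta t-Lt=(n-1)a-1=-b .
$$
Integrating gives (2). The connected manifold $Y$ is compact, since otherwise $\mathbb R\times Y$ would have one end.

For any space of the form (2), the warped product formulas give
$$
\begin{aligned}
\operatorname{Ric}(g)&=\operatorname{Ric}(g_Y)-(n-1)a^2g,\\
\nabla^2\phi&=-ab\,(g-dt^2)+\nabla_Y^2\psi-a\,(dt\otimes d\psi+d\psi\otimes dt).
\end{aligned}
$$
Add these and subtract $\frac1m\,d\phi\otimes d\phi$, using $b=ma$ when $m<\infty$. The result is
$$
\operatorname{Ric}_\phi^m(g)+ag=\operatorname{Ric}_\psi^m(g_Y). \tag{7}
$$
Hence $\operatorname{Ric}_\psi^m(g_Y)\ge0$.

It remains to treat the cases in which $\psi$ disappears. If $m=0$, then $\psi=0$ by convention. If $m=\infty$, then $1\ge|\nabla\phi|^2=1+|\nabla\psi|^2$, so $\psi$ is constant. If $n\le2$, then $Y$ is a point, or a circle on which $\psi''\ge0$, so $\psi$ is again constant. For $m>0$, a constant $\psi$ is removed by translating $t$ and rescaling $g_Y$. ∎

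## 5. The weight on the fibre cannot be omitted

This section is not needed for the proof. It justifies the correction to [CW].

Let $0<m<\infty$, and take any compact connected $(Y,g_Y,\psi)$ with $\operatorname{Ric}_\psi^m(g_Y)\ge0$. By (7), the space (2) satisfies $\operatorname{Ric}_\phi^m\ge-ag$. It is complete, it has two ends, and the regions $\{t<k\}$ have $H_\phi=(n-1)a+b=1$. So it satisfies all the hypotheses of the Theorem.

For $n\ge3$, let $Y$ be the round sphere $S^{n-1}$ and let $\psi$ be nonconstant and $C^2$-small. Then $\operatorname{Ric}_\psi^m(g_Y)>0$, and
$$|\nabla\phi|^2=b^2+e^{-2at}|\nabla\psi|_{g_Y}^2$$
is nonconstant. In every model with $\psi=0$, the function $|\nabla\phi|$ is constant. So this space is isomorphic to none of those models.

The claim $\operatorname{Ric}(g_Y)\ge0$ can fail as well. The surface $S=\{(x^2+y^2)^2+z^2=1\}\subset\mathbb R^3$ has positive curvature except at its two poles, where the curvature is zero. The function $f=x^2+y^2$ has nondegenerate minima at the poles. Hence $\operatorname{Ric}_{\delta f}^m>0$ on $S$ for small $\delta>0$. Multiplying the metric by $e^{2\eta f}$, with $\eta>0$ small enough, preserves this inequality and makes the curvature negative at the poles.

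Let $Y$ be the product of this surface with a flat $(n-3)$-torus, and let $\psi=\delta f$. The resulting metric (2) violates $\operatorname{Ric}(g)\ge-(n-1)a^2g$. That inequality holds in every model with $\operatorname{Ric}(g_Y)\ge0$, so this metric is isometric to none of them.
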